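# When does the mass function determine the causal character of a spherically symmetric singularity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fayos and Torres showed that, under finite-order and differentiability assumptions, the Misner–Sharp mass $m$ fixes the causal character of an $R=0$ singularity in spherical symmetry. We determine how far this principle extends. We give one rule for counting the null geodesics at a singular point, which also covers flat functions, accumulating zeros and fractional powers. For $m\in C^1$, the principle holds wherever $m$, $m_u$ and $1-2m_R$ do not all vanish, provided that the second metric function $\beta$ is Hölder at $R=0$. No weaker modulus of continuity is enough. For $m\in C^2$ and $\beta\in C^1$, the null energy condition makes the principle valid at every point, and we list all the possible singular boundaries. Without that condition it is false: two $C^\infty$ metrics can share the same $m$ while only one has a naked lightlike singularity.

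## 1. Introduction

A singularity is described by a boundary attached to the spacetime. The causal character of this boundary tells us whether the singularity can be seen, so it is central to cosmic censorship and to the last stage of black hole evaporation. In spherical symmetry it can be read from the radial null geodesics. We study the boundary at which the areal radius $R$ vanishes, in terms of the invariant mass
$$m=\tfrac R2\,(1-g^{\mu\nu}\partial_\mu R\,\partial_\nu R).$$

Let us recall what is known. The singularity is spacelike where $m$ has a positive limit and timelike where it has a negative one [3]. When the limit is zero, a lightlike singularity may appear. In Vaidya's solution this depends on how the accretion rate compares with $1/16$ [4, 5]. Wheeler [6] treated monotone, piecewise $C^1$ Vaidya masses by comparison arguments, and generalized Vaidya metrics were studied by linearization in [7]. Sub- and supersolutions of the null geodesic equation were used in collapse problems in [8, 9], and we borrow that technique.

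The most complete general scheme that we know is due to Fayos and Torres [1], who restated it invariantly in [2]. They treat the zeros of $m$ as critical points of a planar system, and conclude that $m$ alone determines the causal character. They require that $m(u,0)$ vanish to finite order or identically, that enough derivatives exist, and that the conformal boundary be piecewise $C^1$. This leaves out flat functions, accumulating zeros and even Hawking's law $m\propto(-u)^{1/3}$. It also leaves open whether these restrictions belong to the method or to the principle itself.

Our aim is to settle this question. We obtain three results.

- One rule covers the hyperbolic, semi-hyperbolic and nilpotent points of [1], together with the cases just mentioned. Wherever it applies, a Hölder $\beta$ is irrelevant, even at the threshold of nakedness.
- Under the null energy condition no exceptional points remain. The boundary consists of at most a timelike, a lightlike and a spacelike piece, in this order.
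- The principle fails for a Lipschitz mass, for every non-Hölder modulus of $\beta$, and, without the energy condition, for smooth metrics at suitable flat points.

No field equations are used. Sections 2 and 3 fix the setting. Section 4 derives the rule and section 5 treats its threshold case. Section 6 deals with the energy condition, and section 7 contains the counterexamples. In section 8 we collect the conclusions and apply them.

## 2. Null geodesics and causal character

We work on the surface orthogonal to the spheres, in a chart $\mathcal U=I\times(0,R_0)$ with coordinates $(u,R)$. Here $I$ is an open interval and $u$ is a null coordinate increasing to the future. The geodesics $u=\text{const}$ form the family $\mathcal F_1$. We take them to be ingoing; the outgoing case follows by time reversal. The geodesics of the other family, $\mathcal F_2$, are graphs $R(u)$ that never cross.

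Let $N^+(u_0)$ be the number of $\mathcal F_2$ geodesics that *leave* $(u_0,0)$, meaning that $R\to0$ as $u\downarrow u_0$. Let $N^-(u_0)$ be the number that *reach* it, with $R\to 0$ as $u\uparrow u_0$. A geodesic lying between two that leave a point also leaves it, so each number is $0$, $1$ or $\infty$.

The dictionary of [1] reads as follows.

- An interval of $u$ is timelike if $(N^-,N^+)=(0,1)$ throughout, spacelike if $(N^-,N^+)=(1,0)$, and lightlike if $(N^-,N^+)=(0,0)$.
- If $N^+(u_0)=\infty$, the point stands for a past lightlike segment along $u=u_0$. This is a persistent naked singularity.
- If $N^-(u_0)=\infty$, it stands for a future lightlike segment.

We take the pair $(N^-,N^+)$ as the definition of the causal character. It refers only to the physical spacetime, so nothing need be assumed about a conformal boundary. A regular centre counts as timelike.

## 3. The spherically symmetric metric

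The line element is
$$ds^2=-e^{4\beta}\chi\,du^2+2e^{2\beta}du\,dR+R^2d\Omega^2,\qquad \chi=1-\frac{2m}{R}. \tag{1}$$
Subscripts $u$ and $R$ denote partial derivatives. Our standing hypothesis is:

**(H)** The functions $m$, $m_R$, $\beta$ and $R\beta_R$ are continuous on $\mathcal U$ and extend continuously to $R=0$. The coordinate $u$ is normalized so that $\beta(u,0)=0$.

Then $R\beta_R$ vanishes at $R=0$, since otherwise $\beta$ would diverge. Conditions such as $m\in C^k$ are always meant up to and including $R=0$. We call $\beta$ *Hölder* if $|\beta|\le CR^\alpha$ for some $\alpha>0$. Every $\beta\in C^1$ is Hölder.

### 3.1. Radial null geodesics

Define
$$a(u)=m(u,0),\qquad b(u)=\tfrac12-m_R(u,0),\qquad \eta(u,R)=m_R(u,R)-m_R(u,0),$$
and let $\bar\eta=R^{-1}\int_0^R\eta\,dR$. The $\mathcal F_2$ geodesics satisfy
$$\frac{dR}{du}=F\equiv\tfrac12e^{2\beta}\chi=e^{2\beta}\Big(b-\frac aR-\bar\eta\Big). \tag{2}$$

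We place the point under study at $u=0$. The reflection $u\to-u$ gives an equation of the same form, with
$$(a,b,\eta,\beta)(u)\ \longrightarrow\ (-a,-b,-\eta,\beta)(-u), \tag{3}$$
and it exchanges $N^+$ and $N^-$. It is therefore enough to compute $N^+=N^+(0)$.

**Lemma 3.1.** *Let $a>0$ on $(0,\delta)$. If a positive $C^1$ function $\psi$ satisfies $\psi(0^+)=0$ and $\psi'\le F(u,\psi)$ on $(0,\delta)$, then $N^+=\infty$. In particular, $N^+$ is either $0$ or $\infty$.*

*Proof.* Follow to the past the geodesic through any point below the graph of $\psi$. By the comparison theorem [12, ch. III] it stays below $\psi$. It cannot meet $R=0$ at a positive $u$, because $F<0$ near such a point. Hence it leaves the origin. For the last claim, take for $\psi$ a geodesic that leaves the origin. ∎

### 3.2. Scales

A *scale* is a function $\rho\in C^1(0,\delta)$, with $\rho'>0$ and $\rho(0^+)=0$, that has the following properties as $u\downarrow0$.

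- **(S1)** The limits $A=\lim a/(\rho\rho')$ and $B=\lim b/\rho'$ exist, are finite, and are not both zero.
- **(S2)** $\rho/\rho'\to0$, and $|\eta|\le CR+o(\rho')$ as $(u,R)\to(0,0)$.
- **(S3)** If $A=0$, then either $a$ has no zeros near $0^+$, or $g\equiv a/\rho'$, as a function of $x=\rho(u)$, is Lipschitz on $(0,x_0)$ with a constant that tends to zero with $x_0$.

These conditions involve only $m$. A scale exists in each of the following situations.

**(a)** *$m\in C^1$, and $a(0)$, $a'(0)$, $b(0)$ are not all zero.* If $a(0)\ne0$, take $\rho=\sqrt u$, which gives $A=2a(0)$ and $B=0$. Otherwise take $\rho=u$, which gives $A=a'(0)$ and $B=b(0)$. In the latter case $g=a$, so (S3) holds.

**(b)** *$|\eta|\le CR$, $a\sim a_ku^k$ and $b\sim b_lu^l$, with real $k,l\ge0$ and nonzero coefficients.* Take
$$\rho=u^\gamma,\qquad \gamma=\min\{(k+1)/2,\ l+1\}.$$
Then $A=a_k/\gamma$ if $k=2\gamma-1$, and $A=0$ otherwise. Likewise $B=b_l/\gamma$ if $l=\gamma-1$, and $B=0$ otherwise. If $k<1$, the hypotheses on $\eta$ and $b$ are unnecessary, because $\rho'\to\infty$.

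The same choice works for $m\in C^\infty$ when one of the two orders of vanishing is infinite. If $k=\infty$, then $g$ is flat in $u$, so $dg/dx\to0$ and (S3) holds.

**(c)** *$|\eta|\le CR$, and the germs of $a$ and $b$ lie in a Hardy field and are not both zero.* This includes germs built from algebraic operations, exponentials and logarithms, whether flat or not. The scale is constructed in the appendix.

One further situation needs no scale. If $a\equiv b\equiv0$ on $(0,\delta)$ and $|\eta|\le CR$, then $|F|\le C'R$, and Gronwall's inequality gives $N^+=0$. Some bound on $\eta$ is needed here. For $m=R/2-R^{3/2}$ and $\beta=0$, the geodesic $R=(u-u_0)^2/4$ leaves each point $u_0$.

## 4. Characterization of the singularity: Case $B\neq2\sqrt A$

Assume that a scale exists, and put
$$x=\rho(u),\qquad s=\log x,\qquad z=R/x.$$
A dot denotes $d/ds$. The case $A<0$ is included in this section.

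### 4.1. Directions of departure

Near the origin, wherever $R\ge\rho$, conditions (S1) and (S2) give $F\le C_1(\rho'+R)$. Consider a geodesic that leaves the origin, and apply Gronwall's inequality on each interval where $R>\rho$. This gives $R\le e^{C_1u}(1+C_1)\rho$. Hence all such geodesics start inside a fixed sector $0<R\le Kx$, where $K$ may be enlarged at will.

In this sector $\eta/\rho'\to0$ by (S2). Write (2) as $dR/dx=\Phi\equiv F/\rho'$. Using $R\bar\eta_R=\eta-\bar\eta$ and $R\beta_R\to0$, we find
$$\Phi=B+o(1)-(1+o(1))\frac gR,\qquad R\Phi_R=o(1)+(1+o(1))\frac gR, \tag{4}$$
uniformly in the sector as $x\to0$. Since $g/x\to A$,
$$z\dot z=-p(z)+o(1),\qquad p(z)=z^2-Bz+A. \tag{5}$$

**Lemma 4.1.** *Along a geodesic that leaves the origin, $z$ tends to a nonnegative root of $p$.*

*Proof.* This is the classical argument for characteristic directions [12, ch. VIII]. By (5), a positive level that is not a root of $p$ can be crossed in only one direction when $s$ is very negative. So the bounded function $z$ has a limit $z_0\ge0$ as $s\to-\infty$. The derivative of $z^2/2$ then tends to $-p(z_0)$, and this must vanish because $z$ is bounded. ∎

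**Lemma 4.2.** *If $p$ has real roots $z_-<z_+$ with $z_+>0$, then exactly one geodesic leaves the origin with $z\to z_+$.*

*Proof.* Choose $\max(0,z_-)<z_1<z_+<z_2$. By (5), there is an $s_0$ such that no solution can exit the strip $z_1\le z\le z_2$ as $s$ increases up to $s_0$. Start solutions in the strip at $s=-n$, and take a convergent subsequence of their values at $s_0$. The solution through the limit stays in the strip for all $s\le s_0$. By Lemma 4.1 it has $z\to z_+$.

Suppose that there are two such geodesics, with difference $D>0$. Between them, (4) gives
$$x\Phi_R\to A/z_+^2=z_-/z_+<1.$$
Hence $d\log D/ds\le\lambda<1$ for very negative $s$, and so $D\ge cx^\lambda$ near $x=0$. This contradicts $D\le Kx$. ∎

### 4.2. The different cases

**$A<0$.** The only nonnegative root is $z_+>0$, so $N^+=1$.

**$A>0$.** If $B<2\sqrt A$, there is no nonnegative root and $N^+=0$. If $B>2\sqrt A$, Lemmas 4.2 and 3.1 give $N^+=\infty$.

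**$A=0$, $B>0$.** Exactly one geodesic leaves with $z\to B$. If $a>0$ near $0^+$, Lemma 3.1 gives $N^+=\infty$.

Otherwise there are points $x_n\to0$ with $g(x_n)\le0$. By (S3),
$$g(x)\le \frac{B^2}{32}\,|x-x_n|$$
on an interval $(0,x_0]$ that does not depend on $n$. We may take $x_0$ so small that, at the points of the sector on the line $R=B(x-x_n)/2$, equation (4) gives
$$\Phi\ge\tfrac34B-\tfrac18B>\tfrac12B .$$
A geodesic that leaves the origin is above this line at $x_n$, and therefore stays above it. Letting $n\to\infty$ gives $z\ge B/2$, so that $z\to B$. Thus $N^+=1$.

**$A=0$, $B<0$.** Suppose first that $g(x_n)\ge0$ for some sequence $x_n\to0$. Then (S3) gives $-g\le B^2|x-x_n|/32$. At the points of the sector on the line $R=|B|(x_n-x)/2$ we obtain $\Phi\le-5|B|/8$. A geodesic of the sector is above this line at $x_n$, and stays above it when followed to the past. It cannot tend to the origin, so $N^+=0$.

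Suppose instead that $a<0$ near $0^+$. By (5), the line $z=1$ can only be crossed downwards. Start geodesics on it at points $x_n\to0$. On each compact subinterval of $(0,x_0]$ we have $\Phi\ge1$ for small $R$, so these geodesics are locally bounded away from $R=0$, uniformly for large $n$. A subsequence converges to a geodesic with $0<R\le x$.

To see that it is the only one, note that (4) gives
$$\partial_R(R^{1/2}\Phi)=R^{-1/2}\Big[\tfrac12B+o(1)+\big(\tfrac12+o(1)\big)\frac gR\Big]<0 .$$
If $R_1<R_2$ both left the origin, then $R_2^{3/2}-R_1^{3/2}$ would be positive and decreasing in $x$, yet tend to zero as $x\to0$. Hence $N^+=1$.

We collect these results.

**Proposition 4.1.** *Assume (H) and the existence of a scale. Then, for every $\beta$, the number $N^+$ is given by the following table.*

| $A$ | $B$ | $N^+$ |
|---|---|---|
| $A<0$ | any | $1$ |
| $A>0$ | $B<2\sqrt A$ | $0$ |
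| $A>0$ | $B>2\sqrt A$ | $\infty$ |
| $A=0$ | $B>0$ | $\infty$ if $a>0$ near $0^+$; otherwise $1$ |
| $A=0$ | $B<0$ | $1$ if $a<0$ near $0^+$; otherwise $0$ |

For analytic systems, this is the half-plane content of the classical tables [14] used in [1].

## 5. Characterization of the singularity: Case $B=2\sqrt A$

Now $A>0$, so $N^+$ is $0$ or $\infty$. Every geodesic that leaves the origin has $z\to B/2$. This is the situation of a degenerate node, which is known to be sensitive to small perturbations [13, ch. 15]. We show that perturbations of power size are nevertheless harmless.

Write the equation as $\dot z=G(s,z)\equiv\Phi-z$. By (4),
$$G_z=x\Phi_R-1\longrightarrow \frac{A}{(B/2)^2}-1=0\qquad\text{as }(s,z)\to(-\infty,B/2). \tag{6}$$
Let $\dot z=\tilde G$ be a second equation of this kind, with the same $A$ and $B$, and suppose that
$$|G-\tilde G|\le Ce^{\alpha s}\quad\text{for $z$ near $B/2$.} \tag{7}$$

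Let $z_1(s)$ be a solution of the first equation that leaves the origin, and put
$$\zeta=z_1-\Lambda e^{\alpha s},\qquad \Lambda=2C/\alpha .$$
For very negative $s$, (6) and (7) give
$$\dot\zeta=G(s,z_1)-\alpha\Lambda e^{\alpha s}\le G(s,\zeta)-\tfrac12\alpha\Lambda e^{\alpha s}\le\tilde G(s,\zeta).$$
So $\psi=x\zeta$ satisfies the hypothesis of Lemma 3.1 for the second equation, which therefore has $N^+=\infty$. The argument is symmetric, so the two equations have the same $N^+$.

We apply this twice. First, two Hölder functions $\beta$ with the same $m$ satisfy (7). Second, we may compare with the equation $\dot z=B-A/z-z$, which has the solution $z=B/2$.

**Proposition 5.1.** *Assume (H), the existence of a scale with $B=2\sqrt A$, and that $\beta$ is Hölder.*

1. *$N^+$ does not depend on $\beta$.*
2. *If $a/(\rho\rho')-A$, $b/\rho'-B$ and $\eta/\rho'$ are $O(\rho^\alpha)$ in the sector for some $\alpha>0$, then $N^+=\infty$.*

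Part 2 applies in situation (a) when $m\in C^2$, and in situation (b) when $m\in C^\infty$. In both cases the three quantities are $O(u)$.

## 6. Characterization under the null energy condition

In this section $m\in C^2$ and $\beta\in C^1$. The field $\mathbf k=\partial_u+F\partial_R$ is tangent to $\mathcal F_2$. Along an affinely parametrized $\mathcal F_2$ geodesic, the Euler–Lagrange equation for $R$ gives
$$\frac{d^2u}{d\lambda^2}=-(F_R+2\beta_u+2F\beta_R)\Big(\frac{du}{d\lambda}\Big)^2 .$$
Hence $\nabla_{\mathbf k}\nabla_{\mathbf k}R=F_u-2F\beta_u-2F^2\beta_R$, where the left side is the Hessian of $R$. Raychaudhuri's equation then reads
$$\mathrm{Ric}(\mathbf k,\mathbf k)=-\frac2R\nabla_{\mathbf k}\nabla_{\mathbf k}R=\frac{e^{2\beta}}R\big(e^{2\beta}\chi^2\beta_R-\chi_u\big). \tag{8}$$

We assume only that $\mathrm{Ric}(\mathbf k,\mathbf k)$ is bounded below. In general relativity this follows from the null energy condition. Then, on compact intervals of $u$ and for small $R$,
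$$\chi_u\le C(\chi^2+R). \tag{9}$$

It is familiar from the study of maximal developments that Raychaudhuri's equation restricts the boundary [10, 11]. Here it will also dispose of all the degenerate points.

### 6.1. Order of the pieces

Since $\chi=2b-2a/R+O(R)$, the sign of $\lim_{R\to0}\chi$ splits $I$ into three sets:
$$T=\{a<0\}\cup\{a=0,\ b>0\},\qquad L=\{a=b=0\},\qquad S=\{a>0\}\cup\{a=0,\ b<0\}.$$
At fixed $R$, we compare $\chi$ with solutions of $y'=C(y^2+R)$.

If $u_1\in S$, then $\chi(u_1,R)\le-c<0$ for small $R$. As $R\to0$, the solution with $y(u_1)=-c$ converges to $-c/(1+Cc(u-u_1))$, which is negative for all $u>u_1$. So every later point is in $S$.

If $u_1\in L$, then $\chi(u_1,R)=O(R)$. A solution with $y(u_1)=O(R)$ remains $O(R)$ on compact intervals. Therefore
$$\chi\le C'R\quad\text{for }u\ge u_1,\qquad \chi\ge-C'R\quad\text{for }u\le u_1 .$$
In particular, no later point is in $T$. Moreover, (2) and Gronwall's inequality give $N^+(u_1)=N^-(u_1)=0$.

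Thus $T$, $L$ and $S$ are consecutive intervals, some of which may be empty or reduce to a point.

### 6.2. The counts on $T$ and $S$

Every point of $T$ has the scales of situation (a) on both sides. To its left $a\le0$, so the reflected data (3) have $a\ge0$, $A\ge0$ and $B\le0$. The table gives $N^-=0$. If the point is not the last one of $T$, then $a\le0$ also just to its right, and the table gives $N^+=1$.

Suppose that $T$ has a last point $u_*$. Since $\{a<0\}$ is open, $a(u_*)=0$ and $b(u_*)>0$. The points just after $u_*$ have $b>0$ and are not in $T$, so $a>0$ there. Hence $L$ is empty and $a'(u_*)\ge0$. Propositions 4.1 and 5.1 give $N^+(u_*)=\infty$ if $4a'\le b^2$ at $u_*$, and $N^+(u_*)=0$ otherwise.

The reflection (3) gives the corresponding statements for $S$. We have proved the following.

**Proposition 6.1.** *Let $m\in C^2$ and $\beta\in C^1$, and let $\mathrm{Ric}(\mathbf k,\mathbf k)$ be bounded below. Then $T$, $L$ and $S$ are consecutive intervals. On them $(N^-,N^+)$ equals $(0,1)$, $(0,0)$ and $(1,0)$, respectively, except possibly at a point $u_*$ where $T$ and $S$ meet.*

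*If $T$ and $S$ are both nonempty, they are joined in exactly one of the following ways, with derivatives evaluated at $(u_*,0)$.*

1. *By a lightlike interval, if $L$ has more than one point.*
2. *By a past lightlike segment along $u=u_*$, if $m_R<1/2$ and $16m_u\le(1-2m_R)^2$.*
3. *By a future lightlike segment along $u=u_*$, if $m_R>1/2$ and $16m_u\le(1-2m_R)^2$.*
4. *Directly, with $N^\pm(u_*)=0$, in all other cases.*

All four occur with $\beta=0$. For the first, take $m=R/2+a(u)$, with $a$ smooth, nondecreasing and zero exactly on a compact interval. For the others, take $m=\mu u+(\frac12-b)R$ with suitable constants $\mu>0$ and $b$.

## 7. Equal masses with different causal character

The idea is to prescribe a geodesic that follows an attracting direction for a long time and then a repelling one, as in a canard solution [16]. The repelling stage amplifies the effect of $\beta$, however small this is. All our examples come from the equation
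$$\frac{dR}{dx}=e^{2\beta(R)}\Big(1-\frac{x\,q(\log x)}R\Big). \tag{10}$$

### 7.1. The construction

Fix an integer $\nu\ge1$, and sequences $\epsilon_n\in(0,1]$ and $t_n$ with
$$\epsilon_nt_n\ge n,\qquad t_{n+1}>(4\nu+8)t_n .$$
Let $\beta(R)\ge0$ be smooth for $R>0$, with $(R\partial_R)^j\beta\to0$ as $R\to0$ for every $j\ge0$. Suppose also that
$$\int_0\beta\,\frac{dR}R<\infty,\qquad \beta(R)\ge2^{-n}e^{-\nu\epsilon_nt_n}\quad\text{for }R\ge e^{1-t_n}. \tag{11}$$

**Lemma 7.1.** *There is a smooth function $q(s)$, defined for very negative $s$, with these properties.*

- *It lies between two positive constants, and all its derivatives tend to zero as $s\to-\infty$. If $\epsilon_n\to0$, then $q\to1/4$.*
- *Equation (10) has a solution that leaves the origin.*
- *Equation (10) with $\beta$ replaced by $0$ has no such solution.*

*Proof.* Choose a smooth $h$ supported in $(-2\nu-3,\frac12)$, with $h'\le\frac12$ and with $h=\nu+1$ on $[0,\frac14]$. Put
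$$\varphi(s)=\sum_n\epsilon_nt_n\,h(1+s/t_n),\qquad z_*=\frac1{2-\dot\varphi}.$$
The terms of the sum are supported inside the disjoint intervals $J_n=[-(2\nu+4)t_n,\,-t_n/2]$. The derivative $\dot\varphi$ is bounded and at most $\frac12$, and the higher derivatives tend to zero. Hence $c\le z_*\le\frac23$ for some $c>0$, and all derivatives of $z_*$ tend to zero.

Define
$$\beta_*=\beta(e^sz_*),\qquad f=(1-e^{-2\beta_*})(z_*+\dot z_*),\qquad q=z_*(1-z_*-\dot z_*+f).$$
For very negative $s$, the function $f$ is comparable to $\beta_*$. It is therefore nonnegative and integrable, and it tends to zero with all its derivatives. This gives the bounds on $q$. If $\epsilon_n\to0$, then $z_*\to\frac12$ and $q\to\frac14$.

In terms of $z=R/x$, equation (10) is $\dot z+z=e^{2\beta}(1-q/z)$. By the definition of $q$, the function $z_*$ solves it. So $R=xz_*$ leaves the origin.

Now suppose that a solution $z$ with $\beta=0$ leaves the origin. Since $dR/dx<1$, we have $0<z<1$. The difference $y=z_*-z$ is bounded and satisfies
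$$\dot y=f-y+\frac{qy}{zz_*}\ \ge\ f+\Big(\frac q{z_*^2}-1\Big)y,$$
because the two sides differ by $qy^2/(zz_*^2)$. From the definitions,
$$\frac q{z_*^2}-1=-\dot\varphi-\frac{\dot z_*}{z_*}+\frac f{z_*}=-\frac{\dot E}E,\qquad E\equiv z_*\exp\Big(\varphi-\int_{-\infty}^s\frac f{z_*}\Big).$$
Thus $d(Ey)/ds\ge Ef$. The weight $E$ is comparable to $e^\varphi$, and $\varphi$ vanishes at both ends of $J_n$. Integrating, we find that $\int_{J_n}e^\varphi f\,ds$ is bounded independently of $n$.

On the other hand, consider the unit interval of $s$ that ends at $-3t_n/4$. There $\varphi=(\nu+1)\epsilon_nt_n$ and $e^sz_*\ge e^{1-t_n}$ for large $n$. By (11),
$$\int_{J_n}e^\varphi f\,ds\ \ge\ c'\,2^{-n}e^{\epsilon_nt_n}\ \ge\ c'(e/2)^n\longrightarrow\infty .$$
This is a contradiction. ∎

### 7.2. Three examples

In each example $a>0$ for small $u>0$. By Lemmas 7.1 and 3.1, the given $\beta$ yields $N^+=\infty$, whereas $\beta=0$ yields $N^+=0$.

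**A smooth mass.** Take $\beta=R^\nu$ and $\epsilon_n=1$, so that (11) holds. For $u>0$ put
$$x=e^{-1/u},\qquad b=\frac{dx}{du},\qquad a=b\,x\,q(\log x),$$
and let $a=b=0$ for $u\le0$. All derivatives of $q$ are bounded, so $a$ and $b$ are smooth and flat at $u=0$. For the mass $m=a+(\frac12-b)R$, equation (2) becomes (10).

**A Lipschitz mass.** Keep the same $\beta$ and $q$. For $u>0$ put
$$x=u/2,\qquad m=a(u)=\tfrac12\,x\,q(\log x), \tag{12}$$
and let $m=0$ for $u\le0$. Again (2) becomes (10). The derivative $a'=(q+\dot q)/4$ is positive and bounded for small $u>0$.

**A non-Hölder $\beta$.** Let $\omega(R)$ be positive and nondecreasing, and suppose that it is not $O(R^\alpha)$ for any $\alpha>0$. Take $\nu=1$ and $\epsilon_n=1/n$. We can choose $t_n\ge n^2$, increasing as fast as required, with
$$\omega(e^{-t_n})\ge e^{-t_n/n},\qquad t_ne^{-t_n/n}\le1 .$$
Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
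$$\beta(R)=\sum_n2^{-n}e^{-t_n/n}\,\theta(t_n+\log R).$$
Only the terms with $e^{-t_n}<R$ contribute. Hence $0\le\beta\le\omega$ and $(R\partial_R)^j\beta\to0$. Also $\int_0^1\beta\,dR/R\le\sum_n2^{-n}$, so (11) holds.

Define $m$ by (12) for $u>0$, and by $m=u/16$ for $u\le0$. Since $q\to\frac14$, this mass is $C^1$, with $a'(0)=1/16$.

**Proposition 7.1.** *In each of the following classes there are a mass $m$ and a function $\beta$ satisfying (H) such that $(m,\beta)$ has a past lightlike segment at $u=0$, while no $\mathcal F_2$ geodesic of $(m,0)$ leaves that point.*

1. *$m\in C^\infty$ and $\beta=R^\nu$, for any given integer $\nu\ge1$.*
2. *$m=m(u)$ Lipschitz and nondecreasing, and $\beta=R^\nu$.*
3. *$m=m(u)$ increasing and $C^1$, and $0\le\beta\le\omega$, for any given non-Hölder modulus $\omega$.*

By (8), examples 2 and 3 satisfy $\mathrm{Ric}(\mathbf k,\mathbf k)\ge0$ for $u\ne0$. So this condition cannot make up for the missing regularity.

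Example 3 with $\beta=0$ also shows that the criterion $m'(0^+)\le1/16$, quoted in [6], can fail at equality. The same applies to the condition $16m_u\le(1-2m_R)^2$ of [1] when only a $C^1$ extension is assumed. Indeed, multiplying $a-u/16$ by a smooth cutoff in $R/u$, equal to one for $R\le u$, makes $m$ smooth for $R>0$. It keeps $m\in C^1$ and does not affect the geodesics that leave the origin.

## 8. Concluding remarks and some applications

To characterize a given singularity, one computes $a$ and $b$, chooses a scale on each side from section 3.2, and reads the table of Proposition 4.1. Under the hypotheses of Proposition 6.1, the whole boundary can be read off at once.

Two limitations should be stated. First, (H) excludes masses that are unbounded or have direction-dependent limits. Second, at the threshold $B=2\sqrt A$ we have proved that a Hölder $\beta$ is irrelevant, but we have evaluated $N^+$ only under the extra hypothesis of Proposition 5.1(2).

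### 8.1. When the invariant $m$ suffices

Combining section 3.2 with Propositions 4.1, 5.1, 6.1 and 7.1, we arrive at our main result.

**Proposition 8.1.** *Among the metrics that satisfy (H) with $\beta$ Hölder, the mass $m$ determines $(N^-,N^+)$ at $u_0$ in each of the following cases.*

1. *$m\in C^1$, and $m$, $m_u$ and $1-2m_R$ do not all vanish at $(u_0,0)$.*
2. *$m\in C^\infty$, and $a$ and $b$ are not both flat at $u_0$.*
3. *$|\eta|\le CR$, and on each side of $u_0$ the germs of $a$ and $b$ lie in a Hardy field.*

*Among the metrics with $m\in C^2$, $\beta\in C^1$ and $\mathrm{Ric}(\mathbf k,\mathbf k)$ bounded below, $m$ determines $(N^-,N^+)$ at every point.*

*These statements are sharp in the following sense. In case 1, $C^1$ cannot be weakened to Lipschitz, and the conclusion holds in a class $|\beta|\le\omega(R)$, with $\omega$ positive and nondecreasing, if and only if $\omega=O(R^\alpha)$ for some $\alpha>0$. In case 2 the condition on flatness cannot be removed. In the last statement the curvature bound cannot be removed, even for $C^\infty$ metrics.*

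### 8.2. Accumulating lightlike singularities

Let $m\in C^1$ with $a(0)=a'(0)=0$ and $b(0)>0$. Near $u=0$ we have $b>0$ and $4|a'|<b^2$, so the threshold case never occurs. Applying the table on both sides of each point gives the following.

**Corollary 8.1.** *Near $u=0$, and for every $\beta$:*

- *$N^+=0$ on $\{a>0\}$, $N^+=\infty$ at the left endpoint of each component of this set, and $N^+=1$ elsewhere;*
- *$N^-=1$ on these components and at their right endpoints, and $N^-=0$ elsewhere.*

Thus every spacelike arc is preceded by its own persistent naked singularity. A smooth $a\ge0$ can vanish on any prescribed closed set, such as a Cantor set, so infinitely many lightlike segments can accumulate. By Proposition 6.1, this forces $\mathrm{Ric}(\mathbf k,\mathbf k)$ to be unbounded below when $m\in C^2$ and $\beta\in C^1$.

### 8.3. Evaporating black holes

Suppose that $a\sim c(-u)^k$ as $u\uparrow0$, with $c>0$ and $0<k<1$. Hawking's law corresponds to $k=1/3$. Suppose also that the centre is regular for $u>0$, so that $a=0$ and $b=\frac12$ there.

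On the left, the reflected data have the scale $\rho=u^{(k+1)/2}$ with $A<0$, so $N^-=1$. On the right, $\rho=u$ gives $A=0$ and $B=\frac12$ with $a\equiv0$, so $N^+=1$.

**Corollary 8.2.** *For every ingoing metric satisfying (H) with this behaviour, exactly one $\mathcal F_2$ geodesic reaches the evaporation event and exactly one leaves it. The naked singularity is instantaneous, whatever $\beta$ and the radial profile of $m$ may be.*

## Appendix. Scales in a Hardy field

A Hardy field is a field of germs of real functions, here at $0^+$, that is closed under differentiation. Each of its elements has an eventually constant sign and a limit in $[-\infty,\infty]$. Every Hardy field is contained in one that contains the real constants and is closed under integration and under square roots of positive elements [15].

Let $a$ and $b$ lie in such a field and not both be zero. Put
$$\rho=\rho_1+\rho_2,\qquad \rho_1=\int_0^u|b|,\qquad \rho_2=\Big(\int_0^u|a|\Big)^{1/2}.$$
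Then $|b|\le\rho'$ and $|a|=2\rho_2\rho_2'\le2\rho\rho'$, so the limits $A$ and $B$ exist and are finite. If $B=0$, then $\rho_2'/\rho'\to1$. Hence $\rho_2/\rho\to1$ and $|A|=2$, which proves (S1).

Since $\log\rho\to-\infty$, the derivative $\rho'/\rho$ is unbounded. It has a limit, which must be $+\infty$. Together with $|\eta|\le CR$, this proves (S2). Finally, $a$ either has no zeros near $0^+$ or vanishes identically there, so (S3) holds.
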